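# Stable Multi-Armed Ginzburg–Landau Spiral Waves in Planar, Circular and Spherical Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral waves of the supercritical complex Ginzburg–Landau equation are commonly expected to be unstable when they have more than one arm. We show that this expectation fails for every number of arms. For strong dispersion and a power nonlinearity of high degree, we construct spectrally stable $m$-armed Archimedean spirals on the plane, and asymptotically stable $m$-armed spirals on the disk and the round sphere. For the cubic equation we obtain an asymptotically stable two-armed spiral on the disk.

**Key words.** complex Ginzburg–Landau equation, multi-armed spiral waves, stability, Evans function

**AMS subject classifications.** 35Q56, 35B35, 35B36

## 1. Introduction

This paper shows that a homogeneous, uncontrolled Ginzburg–Landau medium can support stable spiral waves with any number of arms.

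### 1.1. Literature review

We study the supercritical complex Ginzburg–Landau equation
$$
\partial_t\Psi=(1+i\eta)\Delta_{\mathcal M}\Psi+\lambda\big(1-(1+i\beta)|\Psi|^{2\sigma}\big)\Psi, \tag{1.1}
$$
with $\eta,\beta\in\mathbb R$, $\lambda>0$ and $\sigma\in\mathbb N$. The surface $\mathcal M$ is the plane, the unit disk with Neumann boundary conditions, or the unit sphere. An *$m$-armed spiral wave* is a solution
$$
\Psi=e^{-i\Omega t}\psi,\qquad \psi=u(r)e^{im\varphi}, \tag{1.2}
$$
in geodesic polar coordinates, where $u$ has nonconstant phase. It is *rotating* if $\Omega\ne0$. On the plane it is *Archimedean* if, as $r\to\infty$, $|u|$ has a positive limit and $u'/u$ has a nonzero imaginary limit.

Existence on the plane for small $|\beta-\eta|$ goes back to Greenberg, Hagan, and Kopell and Howard [10, 11, 14]. The selected wavenumber was determined in [1]. The disk was treated in [9, 19, 24], and surfaces of revolution by Dai [6] and by Dai and Lappicy [7].

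Much less is known about stability. Hagan's formal expansions [11] and Tsai's computations [24], both for $\eta=0$, suggest a general rule: one arm is stable, and several arms are unstable. Dai poses its rigorous analysis as an open problem in [6, Section 6].

The variational case $\eta=\beta=0$, $\sigma=1$ supports the second half of the rule. Planar vortices of higher degree are unstable [16, 17], and so are all nonconstant equilibria on convex domains [13] and on the sphere [5]. Schneider, de Wolff and Dai [22] obtained stable spirals with arbitrarily many arms by adding a feedback control to the equation. The general theory of Sandstede and Scheel [21] takes spectral stability as a hypothesis.

In the Schrödinger limit $\eta,\beta\to\infty$, the splitting modes of a multiple vortex carry negative energy. Computations show that they grow slowly by emitting sound [4, 23]. There is also physical evidence that an inward flow can stabilize multiple vortices, in locally pumped condensates [3] and near a drain [18]. To our knowledge, no stable multi-armed spiral of (1.1) has been constructed in any of the three geometries.

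### 1.2. Main results

Let $\mathcal L$ be the linearization at $\psi$ of the equation for $e^{i\Omega t}\Psi$. No symmetry is imposed on perturbations. We write $L^2_\kappa=L^2(\mathbb R^2,e^{-2\kappa|x|}dx)$.

**Theorem 1.1 (planar geometry).** *Let $m\in\mathbb N$. Let $\eta$, then $\beta$, and then $\sigma$ be sufficiently large, each in terms of $m$ and the preceding parameters. Then (1.1) on $\mathbb R^2$ has, for every $\lambda>0$, a rotating $m$-armed Archimedean spiral wave which vanishes only at the origin and has the following properties.*

*(i) The spectrum of $\mathcal L$ on $L^2$ lies in $\{\operatorname{Re}\tau<0\}\cup\{0\}$.*

*(ii) For some $\kappa,\gamma>0$, zero is a semisimple eigenvalue of $\mathcal L$ on $L^2_\kappa$ with eigenspace spanned by $i\psi,\partial_1\psi,\partial_2\psi$, and the remaining spectrum lies in $\{\operatorname{Re}\tau\le-\gamma\}$. In particular, $e^{t\mathcal L}$ converges exponentially to a projection onto these three symmetry modes.*

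On a compact surface we call a spiral wave *asymptotically stable* if $\psi$ is Lyapunov stable in $H^1$ and, for all data near $\psi$, the function $e^{i\Omega t}\Psi(t)$ converges exponentially to a copy of $\psi$ under a phase shift and a rotation of $\mathcal M$.

**Theorem 1.2 (circular and spherical geometries).** *Let $m\in\mathbb N$, and let $\mathcal M$ be the disk or the sphere. Let $\eta,\beta,\lambda,\sigma$ be sufficiently large, each in terms of $m$ and the preceding parameters. Then (1.1) has an asymptotically stable rotating $m$-armed spiral wave.*

**Theorem 1.3 (cubic equation).** *Let $\mathcal M$ be the disk, $\sigma=1$, $33\le\lambda\le41$ and $\beta\in\mathbb R$. For all sufficiently large $|\eta|$, equation (1.1) has an asymptotically stable rotating two-armed spiral wave.*

*Remark.* By taking the largest of finitely many thresholds, we obtain a single equation in which stable spirals with $1,2,\dots,m$ arms coexist.

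*Remark.* The spirals in Theorems 1.2 and 1.3 persist, and remain stable, under small gauge-invariant changes of the kinetics. Indeed, zero is an algebraically simple eigenvalue within the class (1.2), and the whole kernel is forced by symmetry. Thus a small cubic term may be added, which puts the examples within the assumptions (A1)–(A2) of [6].

### 1.3. Idea of proof

The proof of Theorems 1.1 and 1.2 has three steps.

**Step 1: shooting arguments.** As $\sigma\to\infty$ the nonlinearity becomes the constraint $|\psi|\le1$. Such limits are familiar for real logistic equations [8]. The equation is linear in the core, where $|\psi|<1$. Outside the core it is a phase equation, which the Cole–Hopf transformation linearizes, as in the formal theory [2, 11]. We construct true spirals near this explicit profile.

**Step 2: spectral analysis.** The limit problem has an explicit Evans function. The main point is a Bessel inequality, Lemma 4.2, which yields a separating frequency in each angular mode. It implies both that all frequencies of the Schrödinger limit are real and that diffusion damps every nonzero one, including those of negative energy. For $\beta\gg\eta$ the linear gain is too weak to offset this damping. The comparison functions are translation modes multiplied by powers of $r$. Similar functions serve to prove instability in the variational case [17].

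**Step 3: perturbation arguments.** An energy estimate, uniform in $\sigma$, transfers the spectral information to finite exponents.

Section 2 constructs the limit profile, and Sections 3, 4 and 5 carry out the three steps. Section 6 proves Theorem 1.3 by a separate argument, in the spirit of large-dispersion averaging [12, 15]. Section 7 lists what remains open.

## 2. Preparation

Fix $m$. For $\beta>\eta>0$ put
$$
\epsilon=\frac1\eta,\qquad q=\frac{\beta-\eta}{1+\eta\beta}\in(0,\epsilon).
$$
Then $\beta\to\infty$ means $q\nearrow\epsilon$. With unknown constants $k,P_*>0$, we seek equilibria of
$$
(\epsilon-i)\partial_t\psi=\Delta\psi+\mu\psi-(1+iq)|\psi|^{2\sigma}\psi,\qquad \mu=k^2+(1+iq)P_*, \tag{2.1}
$$
on $\mathcal M$ dilated by a factor $\mathcal R$. Multiply (2.1) by $1+i\eta$ and use $(1+i\eta)(1+iq)=(1-q\eta)(1+i\beta)$. Positive rescalings of time, space and amplitude then give the equation for $e^{i\Omega t}\Psi$, with
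$$
\lambda=\mathcal R^2\lambda_0,\qquad \lambda_0=k^2+(1-q\eta)P_*,\qquad \Omega=\mathcal R^2\operatorname{Im}\big((1+i\eta)\mu\big)>0. \tag{2.2}
$$
On the plane $\mathcal R$ is free, so (2.2) imposes no restriction.

The metric is $dr^2+a(r)^2d\varphi^2$, $0\le r\le L$, where:

- $a=r$ and $L=\infty$ on the plane;
- $a=r$ and $L=\mathcal R$ on the disk;
- $a=\mathcal R\sin(r/\mathcal R)$ and $L=\pi\mathcal R/2$ on the sphere.

Profiles on the sphere will be even across the equator. Hence $u'(L)=0$ in both compact cases. Perturbations on the sphere split into even and odd parts, which satisfy Neumann and Dirichlet conditions at $L$. Set
$$
g=a'/a\ge0,\qquad \Delta_ny=y''+gy'-n^2a^{-2}y,
$$
and note that $g'=-a^{-2}$.

The core will be $\{r<1\}$. For $n\in\mathbb N_0$ let $y$ be the regular solution of $\Delta_ny+zy=0$ with $y(1)=1$. Define $\Lambda_n(z)=y'(1)$. Then
$$
\Lambda_n(z)=T-zN,\qquad T=\int_0^1\Big(|y'|^2+\frac{n^2}{a^2}|y|^2\Big)\frac{a\,dr}{a(1)},\qquad N=\int_0^1|y|^2\frac{a\,dr}{a(1)}. \tag{2.3}
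$$
The flat case is the limit of the spherical one as $L\to\infty$. In the flat case [25],
$$
\Lambda_n(z)=\frac{\sqrt z\,J_n'(\sqrt z)}{J_n(\sqrt z)}=n-\sum_j\frac{2z}{j^2-z},\qquad 2z\Lambda_n'=n^2-z-\Lambda_n^2, \tag{2.4}
$$
where $j$ runs over the positive zeros of $J_n$. Thus $\Lambda_n$ is strictly decreasing and strictly concave to the left of its first pole.

Let $R>m$ be the first positive zero of $J_m'$, and put $\rho=R^2/m$. The Bessel recurrences show that $J_m$ and $J_{m\pm1}$ are positive on $(0,R]$, and that
$$
\Lambda_m(R^2)=0,\qquad \Lambda_{m+1}(R^2)=\rho-m-1,\qquad \Lambda_{m-1}(R^2)=m-1-\rho. \tag{2.5}
$$

**Lemma 2.1 (large parameters).** *Consider sequences with $b\to\infty$, $n/b\to n_0$ and $z/b^2\to z_0$, along which $L\ge2$ may vary.*

*(i) If $T=O(b)$ and $\Lambda_n(z)=O(b)$, then every limit point $\zeta$ of $\Lambda_n(z)/b$ satisfies $\zeta^2=n_0^2-z_0$ and $\operatorname{Re}\zeta\ge0$.*

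*(ii) If $z_0\notin(0,\infty)$ and $(n_0,z_0)\ne(0,0)$, then $T+b^2N+|\Lambda_n(z)|=O(b)$.*

*Proof.* For (i), the functions $y(1-s/b)$ converge along a subsequence to a solution of $\tilde y''=(n_0^2-z_0)\tilde y$ with $\tilde y(0)=1$, $\tilde y'(0)=-\zeta$ and $\tilde y'\in L^2(0,\infty)$. Hence $\tilde y=e^{-\zeta s}$ with $\operatorname{Re}\zeta\ge0$.

For (ii), we have $|T-zN|\ge c(T+b^2N)$, using $T\ge n^2N$ if $z_0=0$. Testing the equation with $r^b$ gives $|\Lambda_n(z)|\le Cb^{1/2}(T+b^2N)^{1/2}$. Now apply (2.3). ∎

**Lemma 2.2 (exterior solutions).** *Let $(\nu,x)$ range over a compact subset of $\mathbb C^2$ on which $|\arg x|<\pi/4$. Let $y_L\not\equiv0$ solve $\Delta_\nu y=x^2y$ on $[1,L]$ with a Neumann or Dirichlet condition at $L$. As $L\to\infty$, a multiple of $y_L$ converges to $K_\nu(xr)$ in $C^1_{\rm loc}$, uniformly in $(\nu,x)$. In the Neumann case $|(\arg y_L)'|\le Cr^{-2}$ on $[r_0,L]$, with $C,r_0$ independent of $L$.*

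*Proof.* Choose $r_0$ and $c>0$ with $\operatorname{Re}(x^2+\nu^2a^{-2})\ge c^2$ on $[r_0,L]$. There $(a(|y|^2)')'\ge0$ and $(|y|^2)'(L)=0$, so $|y|$ is nonincreasing. With $y(r_0)=1$, every limit is therefore bounded at infinity, and so is a multiple of $K_\nu(xr)$.

In the Neumann case $|y|''\ge c^2|y|$ and $|y|'(L)=0$. Hence $|y(s)|\le2e^{-c(s-r)}|y(r)|$ for $s\ge r\ge r_0$. The last claim follows from $a\ge2r/\pi$ and
$$
a|y|^2(\arg y)'=-\operatorname{Im}(\nu^2)\int_r^L|y|^2a^{-1}ds-\operatorname{Im}(x^2)\int_r^L|y|^2a\,ds
$$
when $x$ is real. The phase estimate is asserted, and used, only for real $x$. ∎

We now define the profile for $\sigma=\infty$. Let $h$ be a real solution of $\Delta_{imq}h=q^2k^2h$ with $h'(L)=0$. On the plane take $h=K_{imq}(qkr)$. Then $v_k=h'/(qh)$ solves
$$
v_k'=-gv_k+q\big(k^2-m^2a^{-2}-v_k^2\big). \tag{2.6}
$$
A *limit profile* is a $C^1$ function $u$ with $u(1)=1$ which is a regular solution of $\Delta_mu+\mu u=0$ for $r<1$ and satisfies $u'/u=iv_k$ for $r>1$. The matching condition is
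$$
\Lambda_m(\mu)=iv_k(1).
$$
For any profile we write
$$
u'/u=p+iv,\qquad \Pi=\operatorname{Re}\mu-m^2a^{-2}-v^2.
$$
In Sections 2–5, $\epsilon$ is small and $0\le(1-q/\epsilon)R^2<1/2$. The endpoint $q=\epsilon$ is allowed for limit profiles.

**Lemma 2.3 (limit profile).** *There is a compact interval $I_q\subset(0,e^{-c/q})$, continuous in $q$, with the following properties, provided $\lambda$ is large in the compact cases.*

*(i) For $k\in I_q$, the equations $\operatorname{Re}\Lambda_m(\mu)=0$ and (2.2) determine $P_*$ near $R^2$, and $L$ in the compact cases, as analytic functions of $k$. Moreover $\lambda_0<1$, and we may take $h>0$ on $[1,L]$.*

*(ii) The analytic function $F(k)=\operatorname{Im}\Lambda_m(\mu)-v_k(1)$ has opposite signs at the ends of $I_q$.*

*(iii) Each zero of $F$ gives a limit profile with $p>0$ on $(0,1)$, $p'(1-)<0$, $v(1)<0$, and $\Pi\ge(R^2-m^2)/2$ on $[1,L]$. On the plane,*
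$$
\mu=(1+iq)R^2+O(q^2),\qquad v(1)=-\tfrac12qm(\rho-m)+O(q^2). \tag{2.7}
$$

*Proof.* Begin with the plane. The power series of $K_{imq}$ gives, for $x\le1$,
$$
mqK_{imq}(x)=|\Gamma(1+imq)|\sin\vartheta(x)+O(x^2),\qquad \vartheta(x)=mq\log\frac2x+\arg\Gamma(1+imq),
$$
and the error remains $O(x^2)$ under $x\partial_x$. Define $I_q$ by $\pi/4\le\vartheta(qk)\le3\pi/4$. On $qk\le x\le mq$ we have $q\le\vartheta\le3\pi/4$, so $K_{imq}>0$. For $x\ge mq$ positivity follows from the maximum principle.

Since $\Lambda_m'(R^2)=(m^2-R^2)/(2R^2)\ne0$, the implicit function theorem gives $P_*=R^2+O(q^2)$. Consequently
$$
F(k)=m\cot\vartheta(qk)-\tfrac12q(R^2-m^2)+O(q^2).
$$
This proves (i), (ii) and (2.7) on the plane.

In the compact cases, solve for $(P_*,\mathcal R^{-2})$ by the implicit function theorem at $\lambda^{-1}=0$. Then $L\to\infty$ as $\lambda\to\infty$, and Lemma 2.2 and its proof give (i) and (ii).

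The claims on $p$ follow by perturbation from $J_m(Rr)$, and $v(1)=-N\operatorname{Im}\mu<0$ by (2.3). Finally, $v=O(q)$ at both ends of $[1,L]$. At an interior extremum, (2.6) gives $v\le k$ and $v''=a^{-2}(v+2qm^2g)$. So $v\ge-2qm^2g$ at a minimum. Hence $v=O(q)$ throughout, which gives the bound on $\Pi$. ∎

From now on, limit profiles are those given by zeros of $F$ in $I_q$.

## 3. Shooting arguments

Fix an isolated zero $k_*$ at which $F$ changes sign, and let $u_\infty$ be its limit profile. Put
$$
P=|u|^{2\sigma},\qquad V=2\sigma P.
$$
In the compact cases $L$ depends on $k$. We identify nearby surfaces by radial diffeomorphisms close to the identity.

**Lemma 3.1 (existence).** *For all large $\sigma$, equation (2.1) has an equilibrium $u_\sigma(r)e^{im\varphi}$ with $k=k_\sigma\to k_*$ and $u_\sigma\ne0$ for $0<r\le L$, such that:*

*(i) $u_\sigma'/u_\sigma-u_\infty'/u_\infty\to0$ and $|u_\sigma|-|u_\infty|\to0$ uniformly;*

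*(ii) for each $s>0$, $V\to0$ uniformly on $r\le1-s$, and $V\to\infty$ uniformly on $r\ge1+s$;*

*(iii) on the plane, $(p,v,P)\to(0,-k_\sigma,P_*)$ as $r\to\infty$.*

*Proof.* The profile equation reads
$$
P'=2\sigma pP,\qquad p'=P-\Pi-gp-p^2, \tag{3.1}
$$
$$
(v-qp)'=-g(v-qp)+q(k^2-m^2a^{-2}-v^2)-2pv+qp^2. \tag{3.2}
$$
Constants below are independent of $\sigma$, of $k$ near $k_*$, and of a small number $\delta>0$.

*An isolating block.* Let $H=(ah^2)^{-1}\big(c_L+\int_r^Lah^2\big)$, with $c_L=0$ on the plane and $c_L=1$ otherwise. This function lies between positive constants and solves $H'+(g+2qv_k)H=-1$. By (2.6) and (3.2), the variable $Z=(v-qp-v_k)/H$ satisfies
$$
Z'=Z/H+O(Z^2+|p|).
$$
Consider the block $|p|\le\delta$, $|Z|\le Z_0$, for $r\ge r_1:=1-\delta^2$. For a small fixed $Z_0$ we have, in the block,
$$
|Z|'\ge c|Z|\ \text{ if }|Z|>C_0|p|,\qquad\quad \Pi+gp+p^2\ge2c_0>0. \tag{3.3}
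$$
Thus orbits cross the faces $|Z|=Z_0$ transversally outward.

If $|p|=\delta$ and $p'=0$, then $P\ge2c_0$ and $p''=2\sigma pP+O(1)$. For large $\sigma$, the function $|p|$ then has a strict local minimum. Hence an orbit reaching $|p|=\delta$ from inside also crosses transversally. The first exit point therefore depends continuously on the orbit.

*Shooting.* Let $u^0$ be the regular solution of the linear core equation with $u^0(1)=1$. Let $u$ be the nonlinear solution with $u/u^0\to\alpha$ at $r=0$. We take
$$
\alpha\in[\tfrac12,1+\delta^5],\qquad k\in I,
$$
where $I$ is a short interval around $k_*$. We choose $I$ first, then $\delta$ small, then $\sigma$ large.

Since $|u^0|\le1-c\delta^4$ on $[0,r_1]$, the nonlinear term is exponentially small there. Thus $u/u^0\to\alpha$ in $C^1[0,r_1]$. At $r_1$ the orbit lies inside the block, with $Z=F(k)/H(1)+O(\delta)$. By (3.3), $Z$ keeps the sign of $F(k)$ when $k$ is an endpoint of $I$.

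For $\alpha=1/2$ the nonlinear term stays negligible, and the orbit exits through $p=-\delta$ at $r=1+O(\delta)$.

For $\alpha=1+\delta^5$, compare $w=u'/u$ with $w^0=(u^0)'/u^0$:
$$
(w-w^0)'+(g+w+w^0)(w-w^0)=(1+iq)P.
$$
While the orbit is in the block and $r\le1$, this gives
$$
p\ge\operatorname{Re}w^0+\frac12\int_{r_1}^rP-o(1).
$$
If it stayed there up to $r=1$, then $|u|\ge\alpha|u^0|-o(1)$ would exceed a constant greater than one on a fixed interval. This would force $\int P\to\infty$, contrary to $p\le\delta$. So the orbit exits before $r=1$. Since $Z'$ is bounded and $p\ge-o(1)$, it exits through $p=\delta$.

In the compact cases, evaluate $(p,Z)$ at the exit point or at $L$, whichever comes first. By the Poincaré–Miranda theorem this continuous map of $(\alpha,k)$ has a zero. The corresponding orbit stays in the block and satisfies $u'(L)=0$. On the plane, stop at $r=n$ instead and take a limit of the parameters as $n\to\infty$. In all cases (3.3) gives $|Z|\le C_0\delta$.

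*Convergence.* Suppose that $P(r_2)<c_0$ for some $r_2\in[r_1,L)$. If $p(r_2)\le0$, then (3.1) gives $p'<-c_0$ for all later $r$, which is impossible. If $p(r_2)>0$, it gives $p'<-c_0$ on $[r_1,r_2]$, so $r_2-r_1\le\delta/c_0$. Thus $P\ge c_0$ for $r\ge1+\delta/c_0$.

By (3.1), the integrals of $P$ over unit intervals are bounded. Together with $|p|\le\delta$, these facts give $|u|=1+O(\delta)+o(1)$ for $r\ge r_1$. Letting $I$ and $\delta$ shrink slowly as $\sigma\to\infty$ proves (i) and (ii).

For (iii), fix a large $\sigma$. Then $P$ is bounded, since $|P'|\le2\sigma\delta P$. Let $\bar p=\limsup_{r\to\infty}|p|$, so that $\limsup|Z|\le C_0\bar p$ by (3.3). Suitable translates converge to a solution of the autonomous limit system for which $|p|$ attains its maximum $\bar p$.

At that point $p'=0$, $P\ge2c_0$ and $v'=O(\bar p)$. Hence
$$
0\ge pp''=2\sigma Pp^2+2pvv'\ge(4\sigma c_0-C)\bar p^2.
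$$
So $\bar p=0$ and $Z\to0$. Since $p'$ is uniformly continuous, $p'\to0$, and (3.1) gives $P\to P_*$. ∎

We fix the phase by $u_\sigma(1)>0$. Then $u_\sigma\to u_\infty$ in $C^1_{\rm loc}$.

## 4. Spectral analysis of the limit problem

We complexify the linearization of (2.1) by treating a perturbation and its conjugate as independent functions $\xi=(\xi_+,\xi_-)$. We write eigenvalues as $\tau=-i\omega$, so that $\operatorname{Re}\tau=\operatorname{Im}\omega$. The eigenvalue problem is
$$
\Delta\xi_\pm+z_\pm\xi_\pm=(1\pm iq)P\big[(\sigma+1)\xi_\pm+\sigma(\psi/\bar\psi)^{\pm1}\xi_\mp\big], \tag{4.1}
$$
$$
z_+=\mu-(\epsilon-i)\tau,\qquad z_-=\bar\mu-(\epsilon+i)\tau.
$$
For $r>0$ put
$$
\xi_+=\psi(A+iB),\qquad \xi_-=\bar\psi(A-iB),\qquad W=B-qA.
$$
With $\phi=\arg\psi$, equation (4.1) becomes
$$
\tau\big((\epsilon+q)A+W\big)=\Delta A+2pA_r-2\nabla\phi\cdot\nabla(W+qA)-VA, \tag{4.2}
$$
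$$
\tau\big((\epsilon-q)W-(1+q^2)A\big)=\Delta W+2pW_r+2\nabla\phi\cdot\nabla\big(qW+(1+q^2)A\big). \tag{4.3}
$$
The large coefficient $V$ is absent from (4.3).

For a limit profile we therefore define the *limit problem* as follows. We seek $\xi\in H^1$, with the weight $e^{-2qkr}$ on the plane, such that:

- $\Delta\xi_\pm+z_\pm\xi_\pm=0$ for $r<1$;
- $A=0$ for $r>1$;
- (4.3) holds weakly for $r>0$, with the boundary condition at $L$.

The limit problem *with source $f$* is obtained on replacing $\tau\xi$ by $\tau\xi+f$. Both split into Fourier modes $A,W\propto e^{i\ell\varphi}$. By conjugation it suffices to consider $\ell\ge0$.

Let $y\not\equiv0$ solve
$$
\Delta_{\ell-imq}\,y=\big(q^2k^2+(\epsilon-q)\tau\big)y,\qquad r>1, \tag{4.4}
$$
with the boundary condition at $L$, or with decay on the plane. Put
$$
M_\ell=-y'(1)/y(1),\qquad \Lambda_+=\Lambda_{m+\ell}(z_+),\qquad \Lambda_-=\Lambda_{|m-\ell|}(z_-).
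$$

**Lemma 4.1 (Evans function).** *The function*
$$
E_\ell=(1-iq)\Lambda_++(1+iq)\Lambda_-+2M_\ell
$$
*is analytic near $\{\operatorname{Re}\tau\ge0\}$, and $\operatorname{Re}M_\ell>0$ on that half-plane. There the limit problem has a nontrivial solution in mode $\ell$ exactly when $E_\ell=0$. This solution is unique up to a factor. If the zero is simple, the problem with this solution as source is unsolvable.*

*Proof.* If $z_\pm$ is a Dirichlet eigenvalue of the core, then $z_\pm>1$ and
$$
\operatorname{Re}\tau=\frac{\epsilon(\lambda_0-z_\pm)}{1+\epsilon^2}<0.
$$
So $\Lambda_\pm$ have no poles in the half-plane.

Outside the core, the substitution $W=y/h$ turns (4.3) into (4.4). Testing (4.4) with $\bar y$ gives
$$
-a\operatorname{Re}(y'\bar y)\big|_{r=1}=-qva|y|^2\big|_{r=1}+\int_1^L\Big(h^2|(y/h)'|^2+\big(\ell^2a^{-2}+(\epsilon-q)\operatorname{Re}\tau\big)|y|^2\Big)a\,dr.
$$
Hence $y(1)\ne0$ and $\operatorname{Re}M_\ell\ge-qv(1)>0$.

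There is therefore a unique $\xi^\tau$ in mode $\ell$, with $W(1)=1$, that meets all conditions except the continuity of $W'$ at $r=1$. For this function,
$$
W'(1-)=\tfrac12\big[(1-iq)\Lambda_++(1+iq)\Lambda_-\big]-qv(1),\qquad W'(1+)=-M_\ell-qv(1).
$$
The jump is $E_\ell/2$.

At a zero of $E_\ell$, a solution with source $\xi^\tau$ would differ from $\partial_\tau\xi^\tau$ by a multiple of $\xi^\tau$. Its jump would be $\partial_\tau E_\ell/2$, which is nonzero if the zero is simple. ∎

At $\tau=0$, gauge symmetry gives the solution $(A,W)=(0,1)$. The Killing field $e^{i\varphi}(\partial_r+ig\partial_\varphi)$ gives
$$
(A,W)=e^{i\varphi}(p,\ v-qp+img),\qquad\text{with exterior factor}\quad y_T=h'+imqgh. \tag{4.5}
$$
Here $W$ is $C^1$, because (3.2) holds on both sides of $r=1$. Thus $E_\ell(0)=0$ in the following *symmetry cases*:

- $\ell=0,1$ on the plane;
- $\ell=0$ with the Neumann condition;
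- $\ell=1$ with the Dirichlet condition on the sphere.

We now regard $E_\ell$ as a function of $\omega$. We first take the plane with $q=\epsilon$, which corresponds to $\beta=\infty$. Then
$$
z_+=\mu+(1+iq)\omega,\qquad z_-=\bar\mu-(1-iq)\omega,
$$
and $M_\ell$ is independent of $\omega$.

The number $M_0=-qv(1)=O(q^2)$ is real. With $\nu_\ell=\ell-imq$, the recurrences for $K_\nu$ give $M_\ell=\nu_\ell+q^2k^2/(M_{\ell-1}+\nu_{\ell-1})$. By induction,
$$
|M_\ell-\ell+imq|\le qk^2\qquad(\ell\ge1). \tag{4.6}
$$
Using (2.4) and (2.7), we obtain
$$
E_\ell=D-iqG+O(q^2), \tag{4.7}
$$
for fixed $\ell$, locally uniformly away from the poles of $D$. Here, with $\Lambda_\pm$ evaluated at $R^2\pm\omega$,
$$
D=X+Y,\qquad X=\ell+m+\Lambda_+,\qquad Y=\ell-m+\Lambda_-,
$$
$$
G=\omega+(\Lambda_+-\Lambda_-)\big(1-\ell+\tfrac12D\big)-2m\max(\ell-1,0).
$$
Define the *separating frequency*
$$
\omega_*=2\rho\max(\ell-1,0).
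$$

**Lemma 4.2 (separating frequency).** *All poles of $X$ lie to the right of $\omega_*$, and all poles of $Y$ lie to the left. For $\ell=0,1$ we have $D(\omega_*)=0$. For $\ell\ge2$,*
$$
X(\omega_*)>\rho>-Y(\omega_*). \tag{4.8}
$$

*Proof.* The cases $\ell=0,1$ follow from (2.5) and the positivity stated there. Let $s=\ell-1\ge1$.

We use Sturm comparison in the following form. Suppose $\hat y>0$ on $(0,1]$ and $(\Delta_n+z)\hat y<0$ on $(0,1)$. Let $y=J_n(\sqrt z\,r)$, and suppose that $r(y'\hat y-y\hat y')\to0$ as $r\to0$. This Wronskian increases while $y>0$, so $y/\hat y$ increases. Hence $z$ lies below the first pole of $\Lambda_n$, and $\Lambda_n(z)>\hat y'(1)/\hat y(1)$.

Take $\hat y=r^{-s}J_{m+1}(Rr)$, $n=m+1+s$ and $z=R^2+2s\rho$. Then
$$
r^2(\Delta_n+z)\hat y=-2s\big(m+1+\Lambda_{m+1}(R^2r^2)-\rho r^2\big)\hat y.
$$
The bracket is strictly decreasing in $r$ and vanishes at $r=1$ by (2.5). The Wronskian is $O(r^{2m+2})$. So comparison gives $\Lambda_+>\rho-m-1-s$, that is, $X(\omega_*)>\rho$.

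Now let $z=R^2-2s\rho=\rho(m-2s)$. If $z\le0$, then $Y(\omega_*)\ge\ell-m+|m-\ell|\ge0$. Otherwise $n=m-1-s\ge0$, and $\hat y=r^{-s}J_{m-1}(Rr)$ satisfies
$$
r^2(\Delta_n+z)\hat y=2s\big(m-1-\Lambda_{m-1}(R^2r^2)-\rho r^2\big)\hat y.
$$
This bracket is strictly convex in $r^2$ and vanishes at $r=0$ and $r=1$, so it is negative. The Wronskian is $O(r^{2n+2})$. Comparison gives $\Lambda_->m-1-\rho-s$, that is, $Y(\omega_*)>-\rho$. ∎

**Lemma 4.3 (damping).** *Every zero $\omega\ne\omega_*$ of $D$ is real and simple, and satisfies $G(\omega)/D'(\omega)<0$.*

*Proof.* By (2.4) and Lemma 4.2,
$$
\frac{D(\omega)}{\omega-\omega_*}=\frac{D(\omega_*)}{\omega-\omega_*}+\sum_j\frac{c_j}{\omega-\omega_j},\qquad D(\omega_*)\ge0,\quad c_j>0,
$$
where the $\omega_j$ are the poles of $D$. The right side has nonzero imaginary part off the real axis and negative derivative on it. So every zero $\omega\ne\omega_*$ is real, with $(\omega-\omega_*)D'(\omega)<0$. It remains to show that $G$ has the sign of $\omega-\omega_*$ there.

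For $\ell\ge1$, at a zero of $D$,
$$
G=\omega-2(\ell-1)X=\omega+2(\ell-1)Y.
$$
This settles $\ell=1$. Let $\ell\ge2$. The function $X$ decreases on $(-\infty,\omega_*]$, and $Y$ increases on $[\omega_*,\infty)$. By (4.8), the first expression is negative for $\omega<\omega_*$, and the second is positive for $\omega>\omega_*$.

For $\ell=0$, $D$ is even and $G$ is odd. At a positive zero, concavity of $\Lambda_m$ gives
$$
G=\omega-2\Lambda_m(R^2-\omega)\ge\big(1+2\Lambda_m'(R^2)\big)\omega=\frac{m^2}{R^2}\,\omega>0.\qquad∎
$$

**Lemma 4.4 (the case $q=\epsilon$).** *On the plane, let $q=\epsilon$ be sufficiently small. The only zeros of the functions $E_\ell$ with $\operatorname{Im}\omega\ge0$ are $\omega=0$ for $\ell=0,1$. Moreover,*
$$
E_0'(0)=-iq\frac{m^2}{R^2}+O(q^2),\qquad E_1'(0)=\frac2m\Big(1-iq\big(\rho-\tfrac m2\big)\Big)+O(q^2). \tag{4.9}
$$

*Proof.* By (2.4) and (2.5),
$$
\begin{aligned}
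\ell=0:&\quad D=\Lambda_m''(R^2)\omega^2+O(\omega^4),&G'(0)&=m^2/R^2,\\
\ell=1:&\quad D'(0)=2/m,&G'(0)&=2\rho/m-1.
\end{aligned}
$$
This gives (4.9). Suppose that other zeros $(\ell,\omega)$ with $\operatorname{Im}\omega\ge0$ exist along a sequence $q\to0$. Put $b=\ell+|\omega|^{1/2}$ and pass to a subsequence.

*Case 1: $b$ is bounded.* We may assume that $\ell$ is fixed and $\omega\to\omega_0$. Since $X$ and $Y$ have no common pole, $\omega_0$ is not a pole. Hence $D(\omega_0)=0$.

If $\omega_0\ne\omega_*$, then (4.7) gives
$$
\omega=\omega_0+iq\,G(\omega_0)/D'(\omega_0)+O(q^2),
$$
so $\operatorname{Im}\omega<0$ by Lemma 4.3.

Otherwise $\ell\le1$ and $\omega_0=0$. For $\ell=1$ the only zero near the origin is the origin itself. For $\ell=0$, applying (4.7) to $E_0/\omega$ shows that the only other one is
$$
\omega=\frac{iqm^2}{R^2\Lambda_m''(R^2)}+O(q^2).
$$
Its imaginary part is negative. Each alternative is a contradiction.

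*Case 2: $b\to\infty$.* Let $\ell/b\to n_0$ and $\omega/b^2\to\omega_0$. We assume $\operatorname{Re}\omega_0\ge0$. In the other case the indices $+$ and $-$ are exchanged.

Lemma 2.1 gives $T_-=O(b)$, $N_-=O(1/b)$, and $\Lambda_-/b\to\zeta=(n_0^2+\omega_0)^{1/2}$ with $\operatorname{Re}\zeta>0$. From $E_\ell=0$ and (4.6) we get $\Lambda_+/b\to-\zeta-2n_0$, whose real part is negative. Lemma 2.1(i) therefore forces $T_+/b\to\infty$. Then $bN_+\to\infty$ by (2.3), so $N_+>N_-$.

The imaginary part of $E_\ell=0$ reads
$$
q(T_+-k^2N_+)+(1+q^2)(N_+-N_-)\operatorname{Im}\omega=q(T_--k^2N_-)+2\operatorname{Im}M_\ell.
$$
The Poincaré inequality gives $N_\pm\le C(T_\pm+1)$, and (4.6) gives $\operatorname{Im}M_\ell=O(q)$. Hence $T_+=O(b)$, a contradiction. ∎

**Lemma 4.5 (stability of limit profiles).** *Choose $\epsilon$ small, then $q<\epsilon$ close to $\epsilon$, and then, in the compact cases, $\lambda$ large. The only zeros of the functions $E_\ell$ with $\operatorname{Im}\omega\ge0$ are simple zeros at $\omega=0$ in the symmetry cases.*

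*Proof.* Fix $\epsilon<1/12$ as in Lemma 4.4. We first bound $b=\ell+|\tau|^{1/2}$ at such zeros, uniformly in $q$ and $L$.

Suppose $b\to\infty$, $\ell/b\to n_0$ and $\tau/b^2\to\tau_0$. Since $\operatorname{Re}\tau_0\ge0$, Lemma 2.1 applies to both signs and gives
$$
\Lambda_\pm/b\to\zeta_\pm=\big(n_0^2+(\epsilon\mp i)\tau_0\big)^{1/2},\qquad \operatorname{Re}\zeta_\pm\ge0,\quad|\zeta_\pm|\le2.
$$
For at least one sign $\operatorname{Re}((\epsilon\mp i)\tau_0)\ge0$, and then $\operatorname{Re}\zeta_\pm>1/3$. As $\operatorname{Re}M_\ell>0$, we obtain $\liminf\operatorname{Re}E_\ell/b\ge1/3-4\epsilon>0$. This contradiction proves the bound.

*The plane.* As $q\nearrow\epsilon$, limit profiles converge along subsequences to limit profiles with $q=\epsilon$. Their Evans functions converge locally uniformly near the closed half-plane. The zeros at the origin persist by symmetry, so Hurwitz's theorem proves the claim. The expansions (4.9) also remain valid for $q$ close enough to $\epsilon$.

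*The disk and sphere.* Fix such a $q$ and let $\lambda\to\infty$. By Lemma 2.2, the Evans functions $E^L_\ell$ converge along subsequences to planar ones $E_\ell$. For each boundary condition and each $\ell\in\{0,1\}$, only one simple zero remains to be located:
$$
\omega_L=-\frac{E_\ell^L(0)}{E_\ell'(0)+o(1)}. \tag{4.10}
$$
It vanishes in the symmetry cases. Two other cases remain.

For $\ell=0$ with the Dirichlet condition, the exterior solution at $\tau=0$ is $h\int_r^L(ah^2)^{-1}$. Comparison with $h$ gives $E^L_0(0)>0$. By (4.9) and (4.10), $\operatorname{Im}\omega_L<0$.

For $\ell=1$ with the Neumann condition, let $y_N$ be the exterior solution at $\tau=0$. The function $y_T$ in (4.5) solves the same equation and matches the core. Constancy of the Wronskian gives
$$
E_1^L(0)=2\Big(\frac{y_T'}{y_T}-\frac{y_N'}{y_N}\Big)(1)=2\,\frac{a(L)}{a(1)}\cdot\frac{y_T'(L)}{y_T(1)}\cdot\frac{y_N(L)}{y_N(1)}.
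$$
We compute the arguments as $L\to\infty$.

- Since $y_T'(L)=h(L)(q^2k^2+O(L^{-2}))$, its argument tends to zero.
- Since $y_T=qh(v+img)$, we have $\arg y_T(1)\to\pi/2+\theta$, where $\theta=\frac12q(\rho-m)+O(q^2)$ by (2.7).
- By Lemma 2.2, with $x=qk$ real, the change of $\arg y_N$ over $[1,L]$ tends to that of the planar function $qh(v+im/r)$ over $[1,\infty)$. Since $v\to-k$, this change is $\pi/2-\theta$.

Thus $\arg E^L_1(0)\to-2\theta$. By (4.9) and (4.10),
$$
\arg(-\omega_L)\to-q(\rho-m)+q\big(\rho-\tfrac m2\big)+O(q^2)=\tfrac12mq+O(q^2).
$$
Hence $\operatorname{Im}\omega_L<0$. ∎

## 5. Perturbation arguments

Fix the parameters as in Lemma 4.5, and let $\mathcal L_\sigma$ be the linearization at the equilibrium of Lemma 3.1. On the plane, norms are taken in $L^2_\kappa$ with $\kappa=qk_*$. In the compact cases $\kappa=0$. Each $\mathcal L_\sigma$ is a bounded perturbation of $\operatorname{diag}((\epsilon\mp i)^{-1}\Delta)$, and so generates an analytic semigroup.

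**Lemma 5.1 (uniform estimate).** *There are $C,r_0$ such that, for all large $\sigma$, all $\operatorname{Re}\tau\ge0$ and $f=(\mathcal L_\sigma-\tau)\xi$,*
$$
(1+|\tau|)\|\xi\|^2+\|\nabla\xi\|^2+\|V^{1/2}A\|^2_{r>1/2}\le C\big(\|f\|\|\xi\|+\|\xi\|^2_{r<r_0}\big). \tag{5.1}
$$

*Proof.* Take a radial partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $r<1/2$ and $\chi_2$ in $r>1/4$. Test each equation (4.1) with $\chi_1^2e^{-2\kappa r}\bar\xi_\pm$. Test (4.2) and (4.3) with $\chi_2^2e^{-2\kappa r}$ times $(1+q^2)\bar A$ and $\bar W$, respectively, and add these two identities.

By Lemma 3.1, each of the three resulting identities has the form
$$
\tau\mathcal N+\mathcal E=O\big((\|f\|+\|\nabla\xi\|+\|\xi\|)\|\xi\|\big),
$$
uniformly in $\sigma$. Here $\mathcal E\ge0$ is the localized Dirichlet energy, including the term $V|A|^2$ in the third identity. The density of $\mathcal N$ is $(\epsilon\mp i)|\xi_\pm|^2$ or
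$$
(1+q^2)(\epsilon+q)|A|^2+(\epsilon-q)|W|^2+2i(1+q^2)\operatorname{Im}(W\bar A).
$$
Since $q<\epsilon$, $\mathcal N$ lies in a fixed sector of half-angle less than $\pi/2$. Thus $|\tau\mathcal N+\mathcal E|\ge c(|\tau||\mathcal N|+\mathcal E)$. Summing gives
$$
|\tau|\|\xi\|^2+\|\nabla\xi\|^2+\|V^{1/2}A\|_{r>1/2}^2\le C\big(\|f\|\|\xi\|+\|\xi\|^2\big). \tag{5.2}
$$
This proves (5.1) in the compact cases, and on the plane for large $|\tau|$.

On the plane with $\tau$ bounded, let $\chi$ vanish for $r\le r_0-1$ and equal one for $r\ge r_0$. On its support $p=o(1)$ and $\nabla\phi=-k_*e_r+o(1)$, as $\sigma,r_0\to\infty$.

Test (4.3) with $\chi^2e^{-2\kappa r}\bar W$, take real parts, and integrate the leading drift terms by parts. The Laplacian contributes at most $\kappa^2\|\chi W\|^2$, and the drift of $W$ contributes $-2qk_*\kappa\|\chi W\|^2$, up to the errors below. We obtain
$$
\kappa^2\|\chi W\|^2\le C\big(\|f\|\|\xi\|+\|\xi\|_{r<r_0}^2+\|A\|_{r>2}\|\xi\|_{H^1}\big)+o(1)\|\xi\|_{H^1}^2.
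$$
By Lemma 3.1(ii), $\|A\|_{r>2}=o(1)\|V^{1/2}A\|_{r>2}$. Combining these bounds with (5.2) and absorbing the small terms gives (5.1). ∎

Let $\mathcal Z_\sigma\subset\ker\mathcal L_\sigma$ be the complexified tangent space to the symmetry orbit. Its dimension is one on the disk, and three on the plane and the sphere.

**Lemma 5.2 (spectral gap).** *For large $\sigma$, zero is a semisimple eigenvalue of $\mathcal L_\sigma$ with eigenspace $\mathcal Z_\sigma$. The remaining spectrum lies in $\operatorname{Re}\tau\le-\gamma$ for some $\gamma>0$.*

*Proof.* By (5.1) and local compactness, $\mathcal L_\sigma-\tau$ is semi-Fredholm for $\operatorname{Re}\tau\ge0$. It is invertible for large real $\tau$, so its index is zero. The spectrum in this half-plane thus consists of isolated eigenvalues of finite multiplicity, bounded uniformly in $\sigma$. By sectoriality, it suffices to show that the operator induced on the quotient by $\mathcal Z_\sigma$ has none.

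Otherwise, along a sequence $\sigma\to\infty$, there are bounded $\tau_\sigma$ with $\operatorname{Re}\tau_\sigma\ge0$ and
$$
(\mathcal L_\sigma-\tau_\sigma)\xi_\sigma=f_\sigma\in\mathcal Z_\sigma,\qquad \xi_\sigma\perp\mathcal Z_\sigma,\qquad\|\xi_\sigma\|+\|f_\sigma\|=1.
$$
By Lemma 3.1 and dominated convergence, the natural basis of $\mathcal Z_\sigma$ converges in norm to that of the space $\mathcal Z_\infty$ of limit symmetry modes. Along a subsequence, $\tau_\sigma\to\tau$ and $f_\sigma\to f\in\mathcal Z_\infty$. Also $\xi_\sigma\to\xi\perp\mathcal Z_\infty$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$.

Estimate (5.1) shows that $(\xi,f)\ne0$ and that $A=0$ for $r>1$. We may pass to the limit in (4.1) for $r<1$, and in (4.3) for $r>0$. So $\xi$ solves the limit problem with source $f$.

Now apply Lemmas 4.1 and 4.5. If $\tau\ne0$, then $\xi+f/\tau$ solves the homogeneous problem and hence vanishes. If $\tau=0$, simplicity of the zeros gives $f=0$ and $\xi\in\mathcal Z_\infty$. In both cases orthogonality gives $\xi=f=0$, a contradiction. ∎

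*Proof of Theorem 1.1.* Lemma 3.1 and (2.2) give a rotating Archimedean spiral, and Lemma 5.2 gives (ii).

For (i), consider the constant-coefficient limits of (4.2)–(4.3) at infinity. They have $p=0$, $V=2\sigma P_*$, and a constant vector $\nabla\phi$ of length $k_\sigma$. For the Fourier mode $e^{i\zeta\cdot x}$ put
$$
s=2i\nabla\phi\cdot\zeta,\qquad S=|\zeta|^2+(\epsilon-q)\tau-qs.
$$
The symbol is singular exactly when
$$
\big(V+|\zeta|^2+(\epsilon+q)\tau+qs\big)S=-(1+q^2)(\tau+s)^2.
$$
Suppose this holds with $\operatorname{Re}\tau\ge0$. The proof of (5.2), applied to the symbol, bounds $\tau$ and $\zeta$ independently of $V$. Since $\operatorname{Re}S\ge|\zeta|^2$,
$$
|S|\le CV^{-1}|\tau+s|^2\le CV^{-1}\big(|S|^2+|\zeta|^2\big)\le CV^{-1}|S|.
$$
For large $\sigma$ this gives $S=0$, hence $\zeta=0$ and $\tau=0$.

So the limit operators are invertible for $\operatorname{Re}\tau\ge0$, $\tau\ne0$. A singular Weyl sequence would escape to infinity and could be localized to large balls on which the coefficients are nearly constant. Hence none exists, and $\mathcal L_\sigma-\tau$ is semi-Fredholm on $L^2$. Its index is zero by connectedness. Its kernel is trivial by (ii), because $L^2\subset L^2_\kappa$. ∎

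*Proof of Theorem 1.2.* The equilibrium of Lemma 3.1 gives a rotating spiral, since $v(1)<0$ and $\Omega>0$.

We use the generalized principle of linearized stability [20, Theorem 2.1]. It applies to a parabolic equation whose equilibria include a $C^1$ manifold through $\psi$, provided the tangent space equals the kernel of the linearization, zero is semisimple, and all other spectrum has negative real part. It asserts that $\psi$ is stable and that nearby solutions converge exponentially to points of the manifold.

Our nonlinearity is smooth from $H^1$ to $L^2$, and Lemma 5.2 verifies the hypotheses for the symmetry orbit of $\psi$. ∎

## 6. The cubic equation

Let $\sigma=1$ and $m=2$, so that $R^2=9.328\ldots$. Put $t=r^2$ and $f(t)=J_2(R\sqrt t)/J_2(R)$. Let $e$ run over the normalized Neumann eigenfunctions of $-\Delta$ on the unit disk with a fixed angular order. Write $\lambda_e$ for the eigenvalue and
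$$
Q(e)=\int f^2|e|^2.
$$
Let $e_*$ be the eigenfunction proportional to $fe^{2i\varphi}$.

**Lemma 6.1 (overlap inequalities).** *For $33\le\lambda\le41$ and every $e$,*
$$
\lambda-\lambda_e-2(\lambda-R^2)\frac{Q(e)}{Q(e_*)}<0. \tag{6.1}
$$

*Proof.* Only $\lambda_e\le41$ matters. These are the first eigenvalues of angular orders $0,1,2,3,4$, which are approximately
$$
0,\quad3.39,\quad9.33,\quad17.65,\quad28.28,
$$
and the second eigenvalues $14.68\ldots$ and $28.42\ldots$ of orders $0$ and $1$.

Let $\tilde f=(19t-14t^2+3t^3)/8$. Both $f$ and $\tilde f$ take values in $[0,1]$. The power series of $J_2$ gives
$$
f-\tilde f=t(1-t)^2\big(0.022-0.070t+0.007t^2+\theta(t)\big),\qquad|\theta|<0.001,
$$
so $|f-\tilde f|<0.002$. Since $\int_0^1f^2dt=1-4/R^2>0.571$ and $\int_0^1\tilde f^4dt<0.4483$, we get $Q(e_*)<0.8$.

For a first eigenfunction, both $|e|$ and $f$ are nondecreasing. Chebyshev's integral inequality gives $Q(e)>0.57$.

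For the two second eigenfunctions, use the moments $c_j=J_n(\sqrt z)^{-2}\int_0^1t^jJ_n(\sqrt{zt})^2dt$. When $J_n'(\sqrt z)=0$, Schafheitlin's reduction formula [25, §5.14] reads
$$
(2j+1)z\,c_j=z-n^2+2j^2-2j(j^2-n^2)c_{j-1},\qquad c_0=1-n^2/z.
$$
It gives $\int\tilde f^2|e|^2=0.352\ldots$ and $0.368\ldots$, respectively. So $Q(e)>0.34$ in both cases.

Finally, on $[33,41]$ we have $\lambda<1.425(\lambda-R^2)$ and $\lambda-14.68<0.85(\lambda-R^2)$. These inequalities give (6.1). ∎

*Proof of Theorem 1.3.* Within the class (1.2), write $\psi=ce_*+\tilde\psi$ with $c>0$ and $\tilde\psi\perp e_*$, and put $\Omega=\eta R^2+\tilde\Omega$. Divide the component of the profile equation orthogonal to $e_*$ by $\eta$. At $\eta^{-1}=0$ the system reduces to
$$
\tilde\psi=0,\qquad \lambda-R^2+i\tilde\Omega=\lambda(1+i\beta)c^2\int|e_*|^4.
$$
Its solution is nondegenerate, so it continues to large $|\eta|$. It satisfies
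$$
\lambda|\psi|^2=(\lambda-R^2)f^2/Q(e_*)+O(|\eta|^{-1}).
$$
A constant phase would force $(\beta-\eta)|u|^2$ to be constant where $u\ne0$, which is incompatible with $u(0)=0$. So $\psi$ is a rotating spiral.

The complexified linearization is a uniformly bounded perturbation of a normal operator with eigenvalues
$$
-\lambda_e\mp i\eta(\lambda_e-R^2).
$$
In mode $\ell\ge0$, the function $e$ has order $2+\ell$ for the upper sign and $|2-\ell|$ for the lower sign. Only a fixed finite set of these eigenvalues can produce spectrum in $\operatorname{Re}\tau\ge-1$.

Within one mode, two imaginary parts agree only if $\lambda_e+\lambda_{e'}=2R^2=18.65\ldots$, with $e,e'$ belonging to opposite signs. By the list above, this happens only for $\ell=0$ and $\lambda_e=\lambda_{e'}=R^2$. All other gaps are at least $c|\eta|$. The Riesz projections therefore differ from the unperturbed ones by $O(|\eta|^{-1})$, and the eigenvalues are given to this accuracy by compression.

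For a simple eigenvalue, the real part tends to the left side of (6.1), which is negative. For the double eigenvalue, the compression tends to
$$
-(\lambda-R^2)\begin{pmatrix}1+i\beta&1+i\beta\\1-i\beta&1-i\beta\end{pmatrix},
$$
with eigenvalues $0$ and $-2(\lambda-R^2)$. The first is the exact gauge eigenvalue. We conclude as in the proof of Theorem 1.2. ∎

## 7. Discussion and outlook

The number of arms alone does not decide the stability of a Ginzburg–Landau spiral. Our examples need strong linear dispersion, so they do not conflict with the calculations of [11, 24] for $\eta=0$. Two further problems are left open.

First, Theorems 1.1 and 1.2 require a large exponent, with thresholds that are not explicit. The large exponent makes the medium outside the core nearly incompressible. For the cubic equation on the plane, the damping of Lemma 4.3 must instead compete with the emission of sound. The computed growth rate due to emission is very small [23]. We therefore conjecture that the planar cubic equation has a stable two-armed spiral for some moderately large $\eta$ and $\beta\gg\eta$.

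Second, Theorem 1.1 gives spectral and linear stability. Nonlinear stability on the plane is not proved here, since it also requires control of the phase perturbations transported to infinity.

## References

1. M. Aguareles, I. Baldomá, T. M-Seara, *A rigorous derivation of the asymptotic wavenumber in spiral wave solutions of the complex Ginzburg–Landau equation*, J. Eur. Math. Soc., doi:10.4171/JEMS/1637.
2. M. Aguareles, S. J. Chapman, T. Witelski, *Dynamics of spiral waves in the complex Ginzburg–Landau equation in bounded domains*, arXiv:1909.13554.
3. S. N. Alperin, N. G. Berloff, *Multiply charged vortex states of polariton condensates*, Optica 8 (2021).
4. I. Aranson, V. Steinberg, *Stability of multicharged vortices in a model of superflow*, Phys. Rev. B 53 (1996).
5. D. R. Cheng, *Instability of solutions to the Ginzburg–Landau equation on $S^n$ and $\mathbb{CP}^n$*, J. Funct. Anal. 279 (2020).
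6. J.-Y. Dai, *Ginzburg–Landau spiral waves in circular and spherical geometries*, SIAM J. Math. Anal. 53 (2021); arXiv:2010.12935.
7. J.-Y. Dai, P. Lappicy, *Ginzburg–Landau patterns in circular and spherical geometries: vortices, spirals and attractors*, SIAM J. Appl. Dyn. Syst. 20 (2021).
8. E. N. Dancer, Y. Du, L. Ma, *Asymptotic behavior of positive solutions of some elliptic problems*, Pacific J. Math. 210 (2003).
9. C. García-Azpeitia, Z. Ghanem, W. Krawcewicz, *Global bifurcation of spiral wave solutions to the complex Ginzburg–Landau equation*, arXiv:2507.15098.
10. J. M. Greenberg, *Spiral waves for $\lambda$–$\omega$ systems*, SIAM J. Appl. Math. 39 (1980).
11. P. S. Hagan, *Spiral waves in reaction-diffusion equations*, SIAM J. Appl. Math. 42 (1982).
12. G. Huang, S. Kuksin, A. Maiocchi, *Time-averaging for weakly nonlinear CGL equations with arbitrary potentials*, arXiv:1411.2143.
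13. S. Jimbo, Y. Morita, *Stability of nonconstant steady-state solutions to a Ginzburg–Landau equation in higher space dimensions*, Nonlinear Anal. 22 (1994).
14. N. Kopell, L. N. Howard, *Target pattern and spiral solutions to reaction-diffusion equations with more than one space dimension*, Adv. Appl. Math. 2 (1981).
15. A. Kostianko, E. Titi, S. Zelik, *Large dispersion, averaging and attractors: three 1D paradigms*, arXiv:1601.00317.
16. P. Mironescu, *On the stability of radial solutions of the Ginzburg–Landau equation*, J. Funct. Anal. 130 (1995).
17. Yu. N. Ovchinnikov, I. M. Sigal, *Ginzburg–Landau equation I. Static vortices*, CRM Proc. Lecture Notes 12, AMS, 1997.
18. S. Patrick, *Quantum vortex stability in draining fluid flows*, arXiv:2402.04961.
19. J. Paullet, B. Ermentrout, W. Troy, *The existence of spiral waves in an oscillatory reaction-diffusion system*, SIAM J. Appl. Math. 54 (1994).
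20. J. Prüss, G. Simonett, R. Zacher, *On convergence of solutions to equilibria for quasilinear parabolic problems*, J. Differential Equations 246 (2009).
21. B. Sandstede, A. Scheel, *Spiral waves: linear and nonlinear theory*, Mem. Amer. Math. Soc. 285 (2023).
22. I. Schneider, B. de Wolff, J.-Y. Dai, *Pattern-selective feedback stabilization of Ginzburg–Landau spiral waves*, Arch. Ration. Mech. Anal. 246 (2022).
23. H. Takeuchi, M. Kobayashi, K. Kasamatsu, *Is a doubly quantized vortex dynamically unstable in uniform superfluids?*, arXiv:1710.10810.
24. J.-C. Tsai, *Rotating spiral waves in $\lambda$–$\omega$ systems on circular domains*, Physica D 239 (2010).
25. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
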